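\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\title{\textbf{Real Rank Boundaries and Multiple Root Loci}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} \noindent
We determine the algebraic boundaries between all typical real ranks of binary forms
of any degree $n$. The boundary between ranks $r$ and $r+1$ consists of the hypersurfaces
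dual to the multiple root loci for all partitions of $n$ into $n-r$ parts of size at least two.
This solves a problem of Lee and Sturmfels. We also prove their parity conjecture
for ED degrees. We compute the generic ED degree for all partitions,
and the special ED degree for partitions with two parts.
\end{abstract}

\section{Introduction}

The {\em real rank} of a real binary form of degree $n$ is the least number of $n$-th powers
of real linear forms whose span contains it. Let $\cR_{n,r}$ be the interior of the set of forms of
real rank $r$. The rank $r$ is {\em typical} if this region is nonempty.
By a theorem of Blekherman \cite{Ble}, that happens exactly for $(n+1)/2 \leq r \leq n$.
The {\em real rank boundary} $\partial_{\rm alg}(\cR_{n,r})$ is the Zariski closure, in complex
projective space $\PP^n$, of the topological boundary of the closure of $\cR_{n,r}$.

These boundaries are governed by projective duality. For a partition
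$\lambda = (\lambda_1,\ldots,\lambda_d)$ of~$n$, the {\em multiple root locus} $\Delta_\lambda$
is the variety of products $\ell_1^{\lambda_1} \cdots \ell_d^{\lambda_d}$ of linear forms.
Let $m_j$ count the parts equal to $j$. If $m_1 = 0$ then the dual variety
$(\Delta_\lambda)^\vee$ is a hypersurface, and Oeding \cite{Oed} found its degree:
\begin{equation}
\label{eq:oeding}
{\rm deg}\bigl((\Delta_\lambda)^\vee\bigr) \,\,=\,\,
\frac{(d+1)!}{\prod_j m_j!} \, \prod_{i=1}^d (\lambda_i-1).
\end{equation}

For the largest typical rank, the boundary is the discriminant $(\Delta_{(n)})^\vee$,
by work of Comon--Ottaviani \cite{CO} and Causa--Re \cite{CR}.
Lee and Sturmfels \cite[Theorem 4.1]{LS} found the boundary for the smallest typical rank.
In \cite[Remark 4.5]{LS} they asked for the boundary between ranks $r$ and $r+1$ in general.
Brambilla and Staglian\`o answered this for $n=7$ and $n=8$ in \cite{BS1}. They went on to show
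in \cite{BS2} that every real rank boundary is a union of duals of multiple root loci.
To our knowledge, the question of which partitions occur has remained open for $n \geq 9$.
Our main result settles it. For all $n \geq 3$ and every typical rank~$r$,
\begin{equation}
\label{eq:main}
\partial_{\rm alg}(\cR_{n,r}) \,\,=\,\, \bigcup_\lambda \,(\Delta_\lambda)^\vee ,
\end{equation}
where $\lambda \neq (2,\ldots,2)$ runs over {\em all} partitions of $n$ with $m_1 = 0$ that have
$n-r$ or $n-r+1$ parts. Thus the pattern seen in \cite{BS1} persists in every degree.
The difficulty lies in showing that each of these hypersurfaces does occur, since that requires
lower bounds on the real rank.

The paper proceeds as follows. Section 2 reviews apolarity over $\RR$ and derives a necessary
condition for a form to lie on a boundary. Section 3 contains the main result,
Theorem~\ref{thm:main}, along with a degree formula and a census for $n = 9,10,11$.
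The boundary points needed for the proof are built in Section 4. Our lower bounds on the rank
come from an extremal property of Chebyshev type.

Section 5 concerns the Euclidean distance (ED) degrees of $\Delta_\lambda$. These were
computed for hooks in \cite[Theorem 5.1]{LS}. Theorem \ref{thm:generic} gives the multidegree
and the generic ED degree for every $\lambda$, confirming a formula predicted in \cite{BS2}.
Theorem \ref{thm:parity} proves the parity conjecture in \cite[\S 5]{LS}.
Theorem \ref{thm:twoparts} gives the special ED degree when $\lambda$ has two parts.
We do not determine the special ED degree for arbitrary $\lambda$.

\section{Apolarity over the Reals}

Fix $n \geq 3$ and set $V = \RR[x,y]_n$. The graded ring $S = \RR[u,v]$ acts on $\RR[x,y]$ by
$u = \partial/\partial x$ and $v = \partial/\partial y$. The {\em apolar ideal} $f^\perp \subset S$
is the annihilator of $f \in V$. We call a nonzero form in $S$ {\em hyperbolic} if it is a
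product of real linear forms, with repetitions allowed.

Two known facts will be used. The first is \cite[Corollary 2.3]{LS}:
the variety $(\Delta_\lambda)^\vee$ is the set of complex forms that are killed by an operator
$\prod_{i=1}^d \ell_i^{\lambda_i-1}$, where the $\ell_i \in \CC[u,v]_1$ are nonzero but
not necessarily distinct. The second goes back to Sylvester and Macaulay; see \cite[Theorem 1.44]{IK}
or \cite[\S 3]{BS1}. If $g,q \in S$ are coprime forms of positive degrees that sum to $n+2$, then
$\langle g,q \rangle = f^\perp$ for a nonzero $f \in V$, unique up to scaling.

For $1 \leq d < n/2$, let $\cD_d$ be the union of the hypersurfaces $(\Delta_\lambda)^\vee$,
over all partitions $\lambda$ of $n$ into $d$ parts of size at least two.
We set $\cD_d = \emptyset$ for $d = 0$ and for $d \geq n/2$. This convention leaves out
the Hankel determinant $(\Delta_{(2,\ldots,2)})^\vee$.
In the range $1 \leq d < n/2$, the first fact says that
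\begin{equation}
\label{eq:Dd}
\cD_d \,=\, \bigl\{\, \hbox{forms killed by an operator of order $n-d$ with at most $d$ distinct roots} \,\bigr\}.
\end{equation}
By biduality, different partitions give different irreducible hypersurfaces. We use the same
symbol for a projective variety and its affine cone.

It is convenient to regard $f \in V$ as the linear functional on $S_n$ that sends an operator
to its value on $f$. A nonzero $q \in S_e$ with $e \leq n$ lies in $f^\perp$ if and only if this functional
vanishes on $q \cdot S_{n-e}$. Hence the forms killed by $q$ make up an $e$-dimensional subspace of $V$,
which depends continuously on $q$. After dehomogenizing, $S_n$ is the space of polynomials
$p(t)$ of degree at most $n$. Write $E_c^{(j)} \in V$ for the functional $p \mapsto p^{(j)}(c)$.
By Hermite interpolation, distinct real numbers $t_i$ and positive integers $\nu_i$ satisfy
\begin{equation}
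\label{eq:hermite}
{\rm dim} \,\, {\rm span} \bigl\{ E_{t_i}^{(j)} \,:\, 0 \leq j < \nu_i \bigr\}
\,\,=\,\, {\rm min} \bigl\{ \, \textstyle\sum_i \nu_i \,,\, n+1 \, \bigr\}.
\end{equation}
If $q$ is hyperbolic, then we can choose real coordinates in which
$q = \prod_{i=1}^s (t-t_i)^{\mu_i}$ up to scaling, with no root at infinity.
Comparing dimensions, we see that $q \in f^\perp$ if and only if
\begin{equation}
\label{eq:gad}
f \,\,=\,\, \sum_{i=1}^s \sum_{j=0}^{\mu_i-1} c_{ij} \, E_{t_i}^{(j)} \qquad \hbox{for some} \,\, c_{ij} \in \RR.
\end{equation}
This is the generalized additive decomposition of \cite[Lemma 1.31]{IK}.
Since $E_c^{(0)}$ is a multiple of $(cx+y)^n$, we recover Sylvester's criterion: for $r \leq n$,
the real rank of $f$ is at most $r$ if and only if $f^\perp$ contains a squarefree
hyperbolic form of degree $r$.

Let $\cB_r \subset V$ be the Euclidean closure of the set of forms of real rank at most $r$,
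and let $\partial \cB_r$ be its topological boundary. The next lemma is well known; cf.~\cite[\S 2]{BCJ}.

\begin{lemma}
\label{lem:border}
Let $1 \leq r \leq n$. Then $f \in \cB_r$ if and only if $f^\perp$ contains a hyperbolic form of degree $r$.
In particular, $\cB_n = V$.
\end{lemma}

\begin{proof}
The hyperbolic forms are a compact subset of $\PP(S_r)$, so the stated condition on $f$ is closed.
It therefore holds on $\cB_r$. Conversely, a hyperbolic $q \in f^\perp$ is a limit of squarefree
hyperbolic forms $q_k$. The subspaces killed by the $q_k$ converge to the subspace killed by $q$,
and hence $f \in \cB_r$. Finally, every functional on $S_n$ vanishes on some nonzero
element of the plane $u^{n-1} S_1$, and that element is hyperbolic.
\end{proof}

An operator with many distinct roots forces $f$ into the interior of $\cB_r$.

\begin{lemma}
\label{lem:interior}
Let $q \in f^\perp$ be hyperbolic, with $s$ distinct roots, and assume that no proper divisor
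of $q$ lies in $f^\perp$. If $\,{\rm deg}(q) \leq r \leq n$ and $r+s \geq n+1$, then $f$ is an interior point of $\cB_r$.
\end{lemma}

\begin{proof}
Write $f$ as in (\ref{eq:gad}). The assumption on divisors means that $c_{i,\mu_i-1} \neq 0$ for all $i$.
Put $e = {\rm deg}(q)$ and fix distinct real numbers $t'_1,\ldots,t'_{r-e}$ other than the $t_i$.
By Lemma \ref{lem:border}, the map
$$ (t_i, c_{ij}, c'_k) \,\,\mapsto\,\, \sum_{i=1}^s \sum_{j=0}^{\mu_i-1} c_{ij} E_{t_i}^{(j)}
\,+\, \sum_{k=1}^{r-e} c'_k E_{t'_k}^{(0)} $$
takes values in $\cB_r$. Its value is $f$ at the given $t_i, c_{ij}$ and $c'_k = 0$.
The partial derivative with respect to $t_i$ equals $\sum_j c_{ij} E_{t_i}^{(j+1)}$.
So the image of the differential at this point contains $E_{t_i}^{(j)}$ for all $j \leq \mu_i$, as well as all
$E_{t'_k}^{(0)}$. These are $r+s \geq n+1$ functionals, and they span $V$ by (\ref{eq:hermite}).
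Our map is thus a submersion there, and its image is a neighborhood of $f$.
\end{proof}

\begin{corollary}
\label{cor:upper}
Let $(n+1)/2 \leq r \leq n-1$. Every $f \in \partial \cB_r$ is killed by a hyperbolic form of
degree $r$ with at most $n-r$ distinct roots. In particular, $\partial \cB_r \subset \cD_{n-r}$.
\end{corollary}

\begin{proof}
We may assume $f \neq 0$. Let $q$ be a hyperbolic form of least degree in $f^\perp$.
It has degree at most $r$ by Lemma \ref{lem:border}, and at most $n-r$ distinct roots
by Lemma \ref{lem:interior}. Multiply $q$ by a power of one of its linear factors to reach degree $r$,
and apply (\ref{eq:Dd}).
\end{proof}

\section{Walls Between Typical Ranks}

We write $\cC_r$ for the Euclidean closure of $\cR_{n,r}$. The forms of a given real rank
make up a semi-algebraic set, so the union of the open sets $\cR_{n,r}$ is dense in $V$.
These sets are empty for $2r < n+1$, by counting parameters, and for $r > n$, because $\cB_n = V$.
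Hence $V$ is covered by the closed regions $\cC_r$ with $(n+1)/2 \leq r \leq n$.
Our main result describes how they meet.

\begin{theorem}
\label{thm:main}
Let $n \geq 3$ and $(n+1)/2 \leq r \leq n$.
\begin{itemize}
\item[{\rm (a)}] If $r < n$ then the Zariski closure of the wall $\,\cC_r \cap \cC_{r+1}$ equals $\cD_{n-r}$,
and so does that of $\partial \cB_r$. Its irreducible components are the hypersurfaces $(\Delta_\lambda)^\vee$
for all partitions $\lambda$ of $n$ into $n-r$ parts of size at least two.
\item[{\rm (b)}] If $r' \geq r+2$ then $\,\cC_r \cap \cC_{r'}$ has codimension at least two in $V$.
\item[{\rm (c)}] The real rank boundary is
$\,\partial_{\rm alg}(\cR_{n,r}) = \cD_{n-r} \cup \cD_{n-r+1}$, as stated in (\ref{eq:main}).
\end{itemize}
\end{theorem}

So, apart from the Hankel determinant, every hypersurface dual to a multiple root locus
separates exactly one pair of typical ranks. The degrees along a wall have a simple sum.

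\begin{corollary}
\label{cor:degree}
For $1 \leq d < n/2$, the algebraic boundary between the real ranks $n-d$ and $n-d+1$ has degree
$\,(d+1) \binom{n-1}{2d-1}$.
\end{corollary}

\begin{proof}
The parts of $\lambda$ can be ordered in $d!/\prod_j m_j!$ ways. By (\ref{eq:oeding}), the degree of
$\cD_d$ is therefore $d+1$ times the sum of $\mu_1 \cdots \mu_d$ over all sequences
of $d$ positive integers $\mu_i$ that add up to $n-d$. That sum is the coefficient of
$t^{n-d}$ in $t^d/(1-t)^{2d}$, which is $\binom{n-1}{2d-1}$.
\end{proof}

Table \ref{tab:walls} lists the walls for $n = 9,10,11$. The first row in each box is
\cite[Theorem 4.1]{LS} and the last row is the discriminant. The rows in between are new.

\begin{table}[ht]
$$
\begin{array}{|c|c|l|l||c|}
\hline
n & \text{Ranks} & \text{Partitions $\lambda$} & \text{Degrees of $(\Delta_\lambda)^\vee$} & \text{Total} \\
\hline \hline
9 & 5,6 & 3222 & 40 & 40 \\
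  & 6,7 & 522,\, 432,\, 333 & 48,\, 144,\, 32 & 224 \\
  & 7,8 & 72,\, 63,\, 54 & 36,\, 60,\, 72 & 168 \\
  & 8,9 & (9) & 16 & 16 \\
\hline
10 & 6,7 & 4222,\, 3322 & 60,\, 120 & 180 \\
  & 7,8 & 622,\, 532,\, 442,\, 433 & 60,\, 192,\, 108,\, 144 & 504 \\
  & 8,9 & 82,\, 73,\, 64,\, 55 & 42,\, 72,\, 90,\, 48 & 252 \\
  & 9,10 & (10) & 18 & 18 \\
\hline
11 & 6,7 & 32222 & 60 & 60 \\
  & 7,8 & 5222,\, 4322,\, 3332 & 80,\, 360,\, 160 & 600 \\
  & 8,9 & 722,\, 632,\, 542,\, 533,\, 443 & 72,\, 240,\, 288,\, 192,\, 216 & 1008 \\
  & 9,10 & 92,\, 83,\, 74,\, 65 & 48,\, 84,\, 108,\, 120 & 360 \\
  & 10,11 & (11) & 20 & 20 \\
\hline
\end{array}
$$
\caption{The walls between typical real ranks in degrees $9$, $10$ and $11$. \label{tab:walls}}
\end{table}

We look at one of the new components before turning to the proof.

\begin{example} \label{ex:nonic} \rm
Let $n = 9$ and $\lambda = (3,3,3)$. The binary form
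$$ f \,\,=\,\, 27 x^9 + 36 x^7 y^2 - 294 x^5 y^4 - 140 x^3 y^6 - 93 x y^8 $$
has the apolar ideal $\langle g, q\rangle$, where $g = (u^2+v^2)(3u^2v-v^3)$ and $q = (u^3-3uv^2)^2$.
Hence $f$ lies in $\cB_6$ and on the hypersurface $(\Delta_{(3,3,3)})^\vee$ of degree $32$.
We shall see in Section 4 that $q$ is the only hyperbolic point in the
projective plane of sextics apolar to $f$. Every small ball around $f$ is cut
by a piece of that hypersurface into regions of real rank $6$ and $7$.
\hfill $\diamondsuit$
\end{example}

The key step is to find such a form for every partition.

\begin{proposition}
\label{prop:key}
Let $\mu_1,\ldots,\mu_d$ be positive integers with $\mu_1 \geq 2$. Set $r = \mu_1 + \cdots + \mu_d$ and $n = r+d$.
There exist $f \in V$ and a hyperbolic form $q$, having $d$ distinct roots of multiplicities
$\mu_1,\ldots,\mu_d$, with the following properties:
\begin{itemize}
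\item[{\rm (i)}] the hyperbolic forms of degree $r$ in $f^\perp$ are the nonzero scalar multiples of $q$;
\item[{\rm (ii)}] $f$ is a limit of forms that are not in $\cB_r$;
\item[{\rm (iii)}] $f$ is a limit of forms that are killed by hyperbolic forms of degree $r$
with more than $d$ distinct roots.
\end{itemize}
\end{proposition}

We postpone the construction to Section 4, and show now that it implies the theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $i \leq k$ then $\cC_i \subset \cB_k$. If $j > k$ then the open set $\cR_{n,j}$ is disjoint from $\cB_k$,
so $\cC_j$ is disjoint from the interior of $\cB_k$. Corollary \ref{cor:upper} now gives
\begin{equation}
\label{eq:sandwich}
\cC_i \cap \cC_j \,\,\subset\,\, \partial \cB_k \,\,\subset\,\, \cD_{n-k}
\qquad \hbox{whenever} \quad (n+1)/2 \leq i \leq k < j \leq n.
\end{equation}
For $r' \geq r+2$ we may take both $k=r$ and $k = r+1$. The hypersurfaces $\cD_{n-r}$ and $\cD_{n-r-1}$
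have no common component, and this proves (b).

In view of (\ref{eq:sandwich}), part (a) follows once we know that $\cC_r \cap \cC_{r+1}$ contains
a Zariski dense subset of each component $(\Delta_\lambda)^\vee$ of $\cD_{n-r}$.
Put $d = n-r$ and $\mu_i = \lambda_i - 1$. The $\mu_i$ add up to $r > d$, so the largest one
satisfies $\mu_1 \geq 2$. Let $f$ and $q$ be as in Proposition \ref{prop:key}.
We claim that every sufficiently small open ball $U$ around $f$ satisfies
\begin{equation}
\label{eq:ball}
U \cap \cB_{r-1} = \emptyset \,, \qquad U \subset \cB_{r+1} \,, \qquad
U \cap \partial \cB_r \,\subset\, (\Delta_\lambda)^\vee .
\end{equation}

If a hyperbolic form $p$ of degree $r-1$ were in $f^\perp$, then $up$ and $vp$ would contradict (i).
Hence $f$ is not in the closed set $\cB_{r-1}$. This gives the first claim, and it shows that no proper divisor
of $q$ kills $f$. Since $(r+1)+d = n+1$, Lemma \ref{lem:interior} gives the second claim.

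For the third claim, let $f_k \in \partial \cB_r$ be any sequence converging to $f$.
By Corollary \ref{cor:upper}, each $f_k$ is killed by a hyperbolic form $p_k$ of degree $r$
with at most $d$ distinct roots. Every limit point of the $p_k$ in $\PP(S_r)$ is hyperbolic and kills $f$.
So $p_k$ converges to $q$ in $\PP(S_r)$, by (i). For large $k$, the form $p_k$ has $\mu_i$ roots,
counted with multiplicity, near the $i$-th root of $q$. As there are at most $d$ distinct roots,
each of these $d$ clusters is a single point. This means that $f_k \in (\Delta_\lambda)^\vee$
for large $k$, and (\ref{eq:ball}) is proved.

The first two claims imply $U \subset \cC_r \cup \cC_{r+1}$.
By (ii), some point of $U$ lies outside $\cB_r$, and hence outside $\cC_r$.
By (iii), some point of $U$ is killed by a hyperbolic form of degree $r$ with more than $d$ distinct roots.
No proper divisor kills that point, because $U$ misses $\cB_{r-1}$. By Lemma \ref{lem:interior},
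the point is interior to $\cB_r$, so it lies outside $\cC_{r+1}$.
Therefore, removing $\cC_r \cap \cC_{r+1}$ from $U$ leaves the two disjoint nonempty open sets
$U \backslash \cC_r$ and $U \backslash \cC_{r+1}$. A semi-algebraic set of codimension at least two
cannot disconnect a ball. Hence $U \cap \cC_r \cap \cC_{r+1}$ has codimension one in $V$.
By (\ref{eq:sandwich}) and (\ref{eq:ball}), it lies in the irreducible hypersurface $(\Delta_\lambda)^\vee$,
so it is Zariski dense there. This proves (a).

Finally, the topological boundary of $\cC_r$ is the union of the sets $\cC_r \cap \cC_j$ for $j \neq r$.
Indeed, the closed sets $\cC_j$ cover $V$, and for $j \neq r$ the open set $\cR_{n,j}$ is disjoint from $\cC_r$.
By (\ref{eq:sandwich}), the intersection $\cC_r \cap \cC_j$ lies in $\cD_{n-r}$ when $j > r$,
and it lies in $\cD_{n-r+1}$ when $j < r$. This is one inclusion in (c).
The other inclusion follows from (a).
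\end{proof}

The argument does not assume that the regions $\cR_{n,r}$ are nonempty. It proves this,
and so it also recovers the theorem of Blekherman \cite{Ble}.

\section{Extremal Forms}

This section proves Proposition \ref{prop:key}. We identify the real projective line with
$\RR/\pi \ZZ$. The plan is to place the roots of $q$ at the global maxima of a logarithmic
potential $\phi$ on this circle. Any competing hyperbolic operator will be forced to have the same total
potential as $q$, and hence to have its roots among those of $q$.
The second half of the next lemma serves to recover the multiplicities.

\begin{lemma}
\label{lem:potential}
For each $d \geq 1$ there exist $2d$ distinct points $\alpha_1,\ldots,\alpha_d,\beta_1,\ldots,\beta_d$
in $\RR/\pi\ZZ$ and weights $w_1,\ldots,w_d > 0$ with the following two properties.
\begin{itemize}
\item[{\rm (A)}] The function $\,\phi(\theta) = \sum_{j=1}^d w_j \log |\sin(\theta-\beta_j)|\,$
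attains its global maximum exactly at the points $\alpha_1,\ldots,\alpha_d$.
\item[{\rm (B)}] The zero vector is the only $k \in \ZZ^d$ that satisfies
$$ \sum_{i=1}^d k_i = 0 \,, \qquad
\sum_{i=1}^d k_i \log |\sin(\alpha_i - \beta_j)| = 0 \,\,\,\, \hbox{for all} \,\, j \,, \qquad
\sum_{i=1}^d k_i \alpha_i \equiv 0 \!\! \pmod \pi. $$
\end{itemize}
\end{lemma}

\begin{proof}
We take $\beta_j = j \pi/d$, and we make use of the identity
\begin{equation}
\label{eq:sine}
\prod_{j=1}^m \bigl| 2 \sin(\theta - j\pi/m) \bigr| \,\,=\,\, | 2 \sin(m\theta) |.
\end{equation}
Let $K \subset \RR^d$ be the solution space of the first two conditions in (B).
We begin by computing $K$ for the midpoints $\alpha_i = (i+\frac{1}{2})\pi/d$.
Since $\sum_i k_i = 0$, we may replace $\sin$ by $2 \sin$ in the second condition.
With $\zeta = e^{\pi \sqrt{-1}/d}$, its coefficients become
$$ M_{ij} \,\,=\,\, \log |2 \sin(\alpha_i-\beta_j)| \,\,=\,\, \log | 1 - \zeta^{2(i-j)+1} | . $$
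This matrix is circulant. The vectors $(\zeta^{-2li})_{i=1,\ldots,d}$ for $l = 1,\ldots,d-1$ are
a basis of the complex hyperplane $\sum_i k_i = 0$. They are eigenvectors:
$$ \sum_{i=1}^d \zeta^{-2li} M_{ij} \,=\, \zeta^{l} \gamma_l \cdot \zeta^{-2lj} ,
\qquad \hbox{where} \quad \gamma_l \,= \sum_{\xi^d = -1} \xi^{-l} \log |1-\xi| . $$
To evaluate $\gamma_l$, we write
$\,\log|1-\xi| = -\frac{1}{2} \int_0^1 \sum_{\nu \geq 1} (\xi^\nu + \xi^{-\nu}) \,t^{\nu-1} dt$.
The sum of $\xi^N$ over the roots of $\xi^d = -1$ equals $(-1)^{N/d} d$ if $d$ divides $N$,
and it is zero otherwise. This yields
$$ \gamma_l \,\,=\,\, -\frac{d}{2} \int_0^1 \frac{t^{l-1} - t^{d-l-1}}{1+t^d} \, dt . $$
Unless $2l = d$, the integrand has no zero in $(0,1)$, and so $\gamma_l \neq 0$. For the midpoints,
we conclude that $K = 0$ when $d$ is odd, and ${\rm dim}(K) = 1$ when $d$ is even.

\smallskip

{\bf Case 1.} Let $d$ be odd. We take the midpoints and $w_1 = \cdots = w_d = 1$.
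By (\ref{eq:sine}), the function $\phi$ equals $\log |\sin(d\theta)|$ up to an additive constant.
So (A) holds, and (B) holds because $K=0$.

\smallskip

{\bf Case 2.} Let $d = 2m$ be even. Here we break the symmetry. For $0 < \tau < \pi/2$, set
$$ w_i = \sin^2 \tau, \,\,\,\, \alpha_i = \beta_i + \frac{\tau}{m} \quad \hbox{for even $i$}, \qquad
w_i = \cos^2 \tau, \,\,\,\, \alpha_i = \beta_{i+1} - \frac{\tau}{m} \quad \hbox{for odd $i$}. $$
Put $\sigma = \sin^2(m\theta)$. By (\ref{eq:sine}), up to an additive constant,
$$ 2 \phi(\theta) \,\,=\,\, \sin^2 \tau \cdot \log \sigma \,+\, \cos^2 \tau \cdot \log (1-\sigma). $$
This is maximal exactly when $\sigma = \sin^2 \tau$, that is, when $m \theta \equiv \pm \tau$ modulo $\pi$.
So (A) holds.

Again by (\ref{eq:sine}), the product of $|2 \sin(\alpha_i-\beta_j)|$ over all even $i$ is
$|2 \sin(j\pi/2 - \tau)|$, and the product over all odd $i$ is $|2 \sin(j\pi/2 + \tau)|$.
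These two numbers agree. Hence the alternating vector $((-1)^i)_{i=1,\ldots,d}$ lies in $K$ for every $\tau$.
The value $\tau = \pi/4$ gives the midpoints. By semicontinuity of rank, the alternating vector spans $K$
for all $\tau$ close to $\pi/4$. Fix such a $\tau$ with $\tau/\pi$ irrational.
A vector $k$ as in (B) has entries $k_i = (-1)^i \kappa$ for some $\kappa \in \ZZ$.
Then $\sum_i k_i \alpha_i = 2 \kappa \tau$, and this lies in $\pi \ZZ$ only if $\kappa = 0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Every nonzero real linear form in $S$ is a multiple of $\,\ell_\theta = v \cos \theta - u \sin \theta\,$
for some $\theta \in \RR$. We have
\begin{equation}
\label{eq:values}
\ell_\theta(\cos \beta, \sin \beta) \,=\, \sin(\beta-\theta)
\qquad \hbox{and} \qquad
\ell_\theta(1,\sqrt{-1}) \,=\, \sqrt{-1} \cdot e^{\sqrt{-1}\,\theta}.
\end{equation}
Choose real representatives for the points in Lemma \ref{lem:potential}, and define
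\begin{equation}
\label{eq:gq}
g \,=\, (u^2+v^2) \prod_{j=1}^d \ell_{\beta_j} \,, \qquad
q \,=\, \prod_{i=1}^d \ell_{\alpha_i}^{\mu_i} \,, \qquad
q_\epsilon \,=\, \frac{q}{\ell_{\alpha_1}^2} \cdot \bigl( \ell_{\alpha_1}^2 + \epsilon (u^2+v^2) \bigr).
\end{equation}
The last expression is a polynomial because $\mu_1 \geq 2$. For real $\epsilon$ near $0$, the forms
$g$ and $q_\epsilon$ are coprime, and their degrees sum to $n+2$. Hence
$\langle g, q_\epsilon \rangle = f_\epsilon^\perp$ for some nonzero $f_\epsilon \in V$.
The kernel of the functional $f_\epsilon$ is the hyperplane $g S_{r-2} \oplus q_\epsilon S_d$ in $S_n$.
This depends continuously on $\epsilon$, so we can scale $f_\epsilon$ to be continuous in $\epsilon$.
We set $f = f_0$.

Let $\epsilon \geq 0$, and suppose that $p \in f_\epsilon^\perp$ is hyperbolic of degree $r$.
After scaling, we can write
\begin{equation}
\label{eq:competitor}
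p \,\,=\,\, \ell_{\theta_1} \ell_{\theta_2} \cdots \ell_{\theta_r} \,\,=\,\, c \cdot q_\epsilon \,+\, g \cdot h ,
\end{equation}
where $c \in \RR$ and $h \in S_{r-d-2}$. Here $h = 0$ if $r = d+1$.
We evaluate this identity at the roots of~$g$. At the point $(1,\sqrt{-1})$,
the forms $q_\epsilon$ and $q$ take the same value. By (\ref{eq:values}), we get
$$ e^{\sqrt{-1}\,(\theta_1 + \cdots + \theta_r)} \,\,=\,\, c \cdot e^{\sqrt{-1}\,(\mu_1 \alpha_1 + \cdots + \mu_d \alpha_d)} . $$
Since $c$ is real, this implies
\begin{equation}
\label{eq:phase}
c = \pm 1 \qquad \hbox{and} \qquad
\theta_1 + \cdots + \theta_r \,\equiv\, \mu_1 \alpha_1 + \cdots + \mu_d \alpha_d \!\! \pmod \pi.
\end{equation}
Next we evaluate (\ref{eq:competitor}) at $(\cos \beta_j, \sin \beta_j)$, where $q_\epsilon$ does not vanish.
Taking logarithms of absolute values, we find for $j = 1,\ldots,d$ that
\begin{equation}
\label{eq:modulus}
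\sum_{l=1}^r \log |\sin(\theta_l - \beta_j)| \,\,=\,\, \sum_{i=1}^d \mu_i \log |\sin(\alpha_i - \beta_j)|
\,+\, \log \Bigl( 1 + \frac{\epsilon}{\sin^2(\alpha_1-\beta_j)} \Bigr).
\end{equation}
Multiply by $w_j$ and sum over $j$. By property (A), the result is
\begin{equation}
\label{eq:total}
\sum_{l=1}^r \phi(\theta_l) \,\,=\,\, r \cdot {\rm max}(\phi) \,+\,
\sum_{j=1}^d w_j \log \Bigl( 1 + \frac{\epsilon}{\sin^2(\alpha_1-\beta_j)} \Bigr).
\end{equation}

The left hand side is at most $r \cdot {\rm max}(\phi)$. For $\epsilon > 0$ this is a contradiction,
so no such $p$ exists. By Lemma \ref{lem:border}, we then have $f_\epsilon \notin \cB_r$. This proves (ii).

For $\epsilon = 0$, equation (\ref{eq:total}) forces each $\theta_l$ to be a global maximum point of $\phi$.
Hence $p = \pm \prod_i \ell_{\alpha_i}^{\nu_i}$, where the $\nu_i$ are nonnegative integers with sum $r$.
By (\ref{eq:phase}) and (\ref{eq:modulus}), the vector $k = \nu - \mu$ satisfies the three conditions in (B).
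Therefore $p = \pm q$. This proves (i).

For small $\epsilon < 0$, the quadric $\ell_{\alpha_1}^2 + \epsilon(u^2+v^2)$ has two distinct real
roots near $\alpha_1$. So $q_\epsilon$ is hyperbolic with at least $d+1$ distinct roots,
and it kills $f_\epsilon$. This proves (iii).
\end{proof}

\begin{remark} \rm
For $\mu = (2,2,2)$, the operators $g$ and $q$ in (\ref{eq:gq}) are those in Example~\ref{ex:nonic}, up to scaling.
The case $d=2$, $n=7$ has a precedent in \cite[Example 4.3]{BS1}. There the ideals
$$ \bigl\langle (u^2+v^2)(u^2-v^2), \, u^3v^2 \bigr\rangle \qquad \hbox{and} \qquad
\bigl\langle (u^2+v^2)(2u^2-v^2), \, uv^4 \bigr\rangle $$
are shown to give boundary points by computation. Some asymmetry, as in Case 2, cannot be avoided.
For instance, $\langle u^4-v^4, uv^4 \rangle$ contains the second hyperbolic quintic $u^5$.
\end{remark}

\section{Multidegrees and ED Degrees}

Let $X \subset \PP^n$ be an irreducible variety and $Q$ a positive definite quadratic form
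on $\RR^{n+1}$. The {\em ED degree} of $X$ for $Q$ is the number of complex critical points of
$f \mapsto Q(h-f)$ on the smooth locus of the cone over $X$, for generic data $h$; see \cite{DHOST}.
Following \cite{LS}, we speak of the {\em generic ED degree} of $\Delta_\lambda$ when $Q$ is generic.
The {\em special ED degree} refers to the rotation invariant form
$Q\bigl( \sum_i \binom{n}{i} a_i x^i y^{n-i} \bigr) = \sum_i \binom{n}{i} a_i^2$.

The conormal variety ${\rm Con}_\lambda \subset \PP^n \times \PP^n$ is the closure of the set
of pairs consisting of a smooth point of $\Delta_\lambda$ and a tangent hyperplane at that point.
Its {\em multidegree} is the list of intersection numbers
$\delta_i = [{\rm Con}_\lambda] \cdot H_1^{n-i} H_2^{i-1}$ for $i=1,\ldots,n$, where $H_1,H_2$ are the two
hyperplane classes. Their sum is the generic ED degree, by \cite[Theorem 5.4]{DHOST}.

\begin{theorem}
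\label{thm:generic}
Let $\lambda$ be a partition of $n$ with $d < n$ parts. Then $\delta_i = 0$ for $i < n-d$, and
\begin{equation}
\label{eq:polar}
\delta_{n-d+j} \,\,=\,\, \frac{(d+1)!}{(d+1-j) \prod_k m_k!}
\sum_{\substack{J \subset \{1,\ldots,d\} \\ |J| = j}} \, \prod_{i \in J} (\lambda_i-1) \prod_{i \notin J} \lambda_i
\qquad \hbox{for} \,\,\, j = 0,\ldots,d.
\end{equation}
The generic ED degree of $\Delta_\lambda$ equals
$$ \frac{(d+1)!}{\prod_k m_k!} \, \int_0^1 \prod_{i=1}^d (\lambda_i t + \lambda_i - 1) \, dt . $$
\end{theorem}

\begin{proof}
Let $Y = (\PP^1)^d$, with points $(\ell_1,\ldots,\ell_d)$ and hyperplane classes $h_1,\ldots,h_d$.
Set $A = \sum_i (\lambda_i-1) h_i$. The subspaces
$\prod_i \ell_i^{\lambda_i-1} \cdot \CC[x,y]_d$ of $\CC[x,y]_n$ form a vector bundle
$T \simeq \mathcal{O}_Y(-A)^{d+1}$ on all of $Y$. By \cite[Lemma 2.1]{LS}, its general fiber is the affine
tangent space of $\Delta_\lambda$ at $\prod_i \ell_i^{\lambda_i}$.
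The orthogonal bundle $T^\perp$ has rank $n-d$, and the bundle of lines $\PP(T^\perp)$ maps
onto ${\rm Con}_\lambda$ with degree $\prod_k m_k!$. The class $H_1$ pulls back to $\sum_i \lambda_i h_i$,
so $\delta_i = 0$ when $n-i > d$.

The quotient of the trivial bundle by $T^\perp$ is the dual of $T$. Hence the Segre class of $T^\perp$
is $(1+A)^{d+1}$, and the pushforward of $H_2^{n-d-1+j}$ to $Y$ is $\binom{d+1}{j} A^j$; see \cite[Chapter 3]{Ful}.
Thus
$$ \delta_{n-d+j} \cdot \prod_k m_k! \,\,=\,\, \binom{d+1}{j} \int_Y A^j \Bigl( \sum_i \lambda_i h_i \Bigr)^{d-j}. $$
The integral is $j!\,(d-j)!$ times the sum in (\ref{eq:polar}), and this proves (\ref{eq:polar}).
That sum is also the coefficient of $t^{d-j}$ in $\prod_i (\lambda_i t + \lambda_i - 1)$, which gives the last formula.
\end{proof}

If we group the subsets $J$ according to the partition obtained by lowering the parts in $J$ by one,
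then (\ref{eq:polar}) becomes the formula that is derived in \cite[\S 2.1]{BS2} from a conjecture.

\begin{example} \rm
For $\lambda = (3,2,2)$ we have $(3t+2)(2t+1)^2 = 12t^3+20t^2+11t+2$. The nonzero
polar classes are $36,80,66,24$, and their sum is $206$, in agreement with \cite[Table 1]{LS}.
\hfill $\diamondsuit$
\end{example}

At the end of \cite[\S 5]{LS} it is conjectured that the generic and the special ED degree of $\Delta_\lambda$
are congruent modulo $2$. This is true, for a reason that applies to all real varieties.

\begin{theorem}
\label{thm:parity}
Let $X \subset \PP^n$ be an irreducible complex variety that is defined over $\RR$.
The parity of its ED degree is the same for all positive definite quadratic forms.
In particular, the two ED degrees of $\Delta_\lambda$ have the same parity.
\end{theorem}

\begin{proof}
We adapt the usual proof that the degree modulo $2$ is a homotopy invariant.
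Let $N \subset \CC^{n+1} \times \CC^{n+1}$ be the closure of the set of pairs $(f,g)$, where $f$ is a smooth point of the
cone $X$ and $g$ is orthogonal to the tangent space at $f$ under the dot product.
This variety is irreducible of dimension $n+1$, it is defined over $\RR$, and $f^T g = 0$ holds on it.
For a positive definite matrix $B$ and generic $h$, the ED degree for the quadratic form $f^T B^{-1} f$ is the
number of solutions of $f + Bg = h$ on $N$.

Let $B_0,B_1$ be positive definite and set $B_t = (1-t)B_0 + tB_1$. Fix a generic real vector $h$.
Then the solution set of $f + B_t g = h$ in $\CC \times N$ has dimension at most one. Moreover,
for $t \in \{0,1\}$, every solution is a smooth point of $N$ at which the map $(f,g) \mapsto f + B_t g$ has invertible
differential. Let $\Gamma$ be the set of real solutions $(t,f,g)$ with $0 \leq t \leq 1$.
It is compact, because on $\Gamma$ we have
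$$ f^T B_t^{-1} f \,+\, g^T B_t \, g \,\,=\,\, h^T B_t^{-1} h . $$
Being semi-algebraic of dimension at most one, $\Gamma$ is a finite graph.
A real algebraic curve has an even number of half-branches at each point \cite[\S 9.5]{BCR},
so the vertices with $0<t<1$ have even valency. The points of $\Gamma$ with $t \in \{0,1\}$ have valency one,
by the implicit function theorem. Their total number is therefore even. The non-real solutions
for $t=0$ and for $t=1$ come in conjugate pairs. Hence the sum of the two ED degrees is even.
\end{proof}

According to \cite[\S 1]{KMP}, the special ED degree of $\Delta_\lambda$ is known only for hooks and for
finitely many other partitions \cite{LS, SP}. Here is a second infinite family.

\begin{theorem}
\label{thm:twoparts}
Let $a \geq b \geq 2$. The special ED degree of $\Delta_{(a,b)}$ equals $\,4ab+2b^2-3a-b\,$ if $a > b$,
and it equals $\,3a^2-3a+1\,$ if $a=b$.
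\end{theorem}

\begin{proof}
By a theorem of Maxim, Rodriguez and Wang \cite[Theorem 1.3]{MRW}, the ED degree of an irreducible projective
surface $X$ is the Euler characteristic of $X \backslash (\{Q=0\} \cup H)$, weighted by the local
Euler obstruction of $X$. Here $H$ is a general hyperplane. The same approach is used
for tangential varieties in \cite{KMP}.

Set $n = a+b$, $z = x+\sqrt{-1}\,y$ and $w = x - \sqrt{-1}\,y$. We parametrize $X = \Delta_{(a,b)}$ by
$$ f \,\,=\,\, (z+sw)^a (z+tw)^b , \qquad (s,t) \,\in\, Y = \PP^1 \times \PP^1 . $$
This map is bijective if $a>b$, and it is the quotient by $s \leftrightarrow t$ if $a=b$.
The surface $X$ is the union of two ${\rm SL}_2$-orbits, and the closed orbit $\Delta_{(n)}$ is the image of the diagonal.
The substitutions $z \mapsto z + cw$ identify a neighborhood of $z^n$ in $X$ with the product of a line and the curve
$$ (z+b \epsilon w)^a (z - a \epsilon w)^b \,\,=\,\, z^n - \tfrac{1}{2} abn \, \epsilon^2 z^{n-2} w^2 + \cdots . $$
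For $a>b$ this parametrization is injective, so the curve has multiplicity two at $\epsilon = 0$.
For $a=b$ it depends only on $\epsilon^2$, so the curve is smooth. The Euler obstruction of a curve is its multiplicity.
Hence that of $X$ is $1$ everywhere, except that it is $2$ along $\Delta_{(n)}$ when $a>b$.

We next describe the curve $\{Q=0\}$ in $Y$, which has bidegree $(2a,2b)$. The inner product of
$z^{n-i}w^i$ and $z^{n-j}w^j$ is positive if $i+j=n$, and it is zero otherwise. So $Q(f)$ is a
positive linear combination of the monomials $s^{n-j}t^j$ for $0 \leq j \leq 2b$. Up to a constant,
$$ Q(f) \,\,=\,\, s^{a-b} \prod_{k=1}^{2b} (t - c_k s) \qquad \hbox{with} \,\,\, c_k \neq 0 . $$
Also $c_k \neq \pm 1$, because $(s,t) = (1,\pm 1)$ gives multiples of the real forms $x^n$ and $x^a y^b$.

We claim that the $c_k$ are distinct. If $c$ were repeated, then $f = (z+w)^a(z+cw)^b$ would be orthogonal to the
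affine tangent space of $X$ at $f$. By \cite[Lemma 1.31]{IK}, as in \cite[Theorem 2.5]{LS}, this means that $f = G_1 + G_2$, where
$(z-w)^{b+2}$ divides $G_1$ and $(z-cw)^{a+2}$ divides $G_2$. The four linear forms $z \pm w$, $z \pm cw$ are
pairwise independent. So $f$ is not a multiple of $G_1$ or $G_2$, and the Jacobian determinant of
$G_1,G_2$ is a nonzero form of degree $2n-2$. It equals the Jacobian determinant of $f,G_2$. Hence it is divisible by
$$ (z+w)^{a-1} (z+cw)^{b-1} (z-w)^{b+1} (z-cw)^{a+1} . $$
This product has degree $2n$, a contradiction.

Put $\eta = 1$ if $a>b$ and $\eta = 0$ if $a=b$. The curve $\{Q=0\}$ consists of $2b$ curves of bidegree $(1,1)$,
meeting only at $(0,0)$ and $(\infty,\infty)$, together with the lines $s=0$ and $s = \infty$ if $\eta = 1$.
Its Euler characteristic is $2+2\eta$. By Bertini's theorem, the preimage of $H$ is a smooth curve of bidegree $(a,b)$.
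It has Euler characteristic $2n-2ab$, and it meets $\{Q=0\}$ in $2b(n+\eta)$ points.
The complement of the two curves in $Y$ thus has Euler characteristic
$$ \chi \,\,=\,\, 4 - (2+2\eta) - (2n-2ab) + 2b(n+\eta) \,\,=\,\, 2 + 2ab + 2(b-1)(n+\eta). $$
Its intersection with the diagonal is $\PP^1$ minus $n+2$ points, with Euler characteristic $-n$.
The ED degree is therefore $\chi - n$ if $a>b$, and it is $(\chi-n)/2$ if $a=b$. These are the stated values.
\end{proof}

For $\lambda = 22, 32, 33, 42, 43, 52$, Theorem \ref{thm:twoparts} gives $7,21,19,26,51,31$,
which are the numbers computed in \cite[Table 1]{LS}. For a general partition,
Theorems \ref{thm:generic} and \ref{thm:parity} determine the special ED degree modulo $2$.
Finding its exact value remains an open problem.

\begin{small}
\begin{thebibliography}{99}

\bibitem{Ble} G.~Blekherman: {\em Typical real ranks of binary forms},
Found. Comput. Math. {\bf 15} (2015) 793--798.

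\bibitem{BCJ} G.~Blekherman, J.~Chen and J.~Jung:
{\em Sums of squares, Hankel index, and almost real rank}, {\tt arXiv:2108.06635}.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy: {\em Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{BS1} M.~C.~Brambilla and G.~Staglian\`o:
{\em On the algebraic boundaries among typical ranks for real binary forms},
Linear Algebra Appl. {\bf 557} (2018) 403--418.

\bibitem{BS2} M.~C.~Brambilla and G.~Staglian\`o:
{\em Algebraic boundaries among typical ranks for real binary forms of arbitrary degree},
Found. Comput. Math. {\bf 21} (2021), {\tt arXiv:1911.01958}.

\bibitem{CR} A.~Causa and R.~Re: {\em On the maximum rank of a real binary form},
Ann. Mat. Pura Appl. {\bf 190} (2011) 55--59.

\bibitem{CO} P.~Comon and G.~Ottaviani: {\em On the typical rank of real binary forms},
Linear Multilinear Algebra {\bf 60} (2012) 657--667.

\bibitem{DHOST} J.~Draisma, E.~Horobe\c{t}, G.~Ottaviani, B.~Sturmfels and R.~Thomas:
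{\em The Euclidean distance degree of an algebraic variety}, Found. Comput. Math. {\bf 16} (2016) 99--149.

\bibitem{Ful} W.~Fulton: {\em Intersection Theory}, second edition, Springer, Berlin, 1998.

\bibitem{IK} A.~Iarrobino and V.~Kanev: {\em Power Sums, Gorenstein Algebras, and Determinantal Loci},
Lecture Notes in Mathematics {\bf 1721}, Springer, Berlin, 1999.

\bibitem{KMP} K.~Kozhasov, B.~Mourrain and A.~Parusi\'nski:
{\em On the distance to discriminants and osculating varieties}, {\tt arXiv:2610.06538}.

\bibitem{LS} H.~Lee and B.~Sturmfels: {\em Duality of multiple root loci},
J. Algebra {\bf 446} (2016) 499--526.

\bibitem{MRW} L.~Maxim, J.~I.~Rodriguez and B.~Wang:
{\em Euclidean distance degree of projective varieties}, Int. Math. Res. Not. (2021), {\tt arXiv:1901.05550}.

\bibitem{Oed} L.~Oeding: {\em Hyperdeterminants of polynomials}, Adv. Math. {\bf 231} (2012) 1308--1326.

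\bibitem{SP} B.~Sefat Panah: {\em The computation of the Euclidean distance degree for the middle
catalacticant for the binary forms}, {\tt arXiv:2306.13464}.

\end{thebibliography}
\end{small}

\end{document}
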